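\documentclass[prc,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\bk{{\mathbf k}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\Tr{\mathop{\rm Tr}}
\begin{document}

\title{Poles of the quark propagator and the Bethe-Salpeter equation
at arbitrary meson mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ladder-rainbow Dyson-Schwinger (DS) and Bethe-Salpeter (BS) equations with
the infrared part of the Maris-Tandy interaction are treated analytically, with
no upper limit on the meson mass $M$. We prove that the number of quark poles
with $|p^2|\le r$ grows as $2r/(\pi\omega^2)$, where $\omega$ is the width of the
interaction, for every coupling and bare mass. At least one pole always lies on
the real timelike axis. Only finitely many poles affect a given $M$, and we use
this to continue the BS kernel exactly to the half-plane $\re M>0$, cut along rays
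which start at the sums of two pole masses. The resulting spectrum is discrete
and independent of the momentum partitioning. Integration across the poles at
real relative momenta, as proposed earlier, misses an explicit nonzero term.
For equal flavors the kernel has a real branch point at the mass where the
poles can no longer be avoided. The results are analytical; no meson masses are
computed.
\end{abstract}
\maketitle

\section{Introduction}

In continuum QCD a meson is a solution of the Bethe-Salpeter (BS) equation, with
dressed quarks supplied by the Dyson-Schwinger (DS) equation. On the mass shell
the quark momenta are complex, and at a meson mass $M$ of about 1~GeV the poles of
the light-quark propagator enter the integration domain. Much of the spectrum,
including radial excitations and open charm, lies above this mass.

Dorkin, Kaptari and K\"ampfer~\cite{DKK} addressed the problem in the
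ladder-rainbow approximation with the Gaussian infrared part of the Maris-Tandy
interaction~\cite{MT,AWW}. Building on Ref.~\cite{DKHK}, they located numerically
the poles relevant for $M\le3.5$~GeV, split them off, and integrated the singular
terms over real relative momenta. Windisch~\cite{Windisch} extended the search to
4.5~GeV. In that window he found no real pole for bare masses above about 455~MeV.
An infinite number of poles was asserted in Ref.~\cite{DKHK}, but we know of no
proof. Later calculations with this and related interactions solve the BS equation
directly only while the poles can be kept outside the domain, and reach heavier
states, if at all, by extrapolation~\cite{HK,AFZ,Xu}.

In the present paper we treat the same model for all masses. Write the poles as
$p^2=-\mu^2$ with $\re\mu>0$, and let $\Delta$ be the smallest value of $\re\mu$.
For every real DS solution which is regular and bounded at Euclidean momenta we
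prove:\\
(i) The poles satisfy $\re p^2\le C|p^2|^{4/5}$, and only finitely many lie in the
BS domain at any given $M$.\\
(ii) There is always a real timelike pole. If no pole with $\re\mu=\Delta$ is real,
there are infinitely many real poles.\\
(iii) The number of poles in $|p^2|\le r$ is $2r/(\pi\omega^2)+o(r)$.\\
For the BS equation built from two such solutions we prove:\\
(iv) The kernel continues analytically to all $M$ with $\re M>0$, except for
horizontal cuts starting at the sums of two pole masses. Its spectrum is discrete
and independent of the momentum partitioning.\\
If the poles are simple, we prove in addition:\\
(v) The continued kernel is given by Eq.~(\ref{main}). It differs from the kernel
of Ref.~\cite{DKK} whenever a pole is inside the domain.\\
(vi) Every cut carries a nonzero discontinuity. Every pair of flavors has a cut on
the real axis, and for equal flavors one starts at $M=2\Delta$.

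Several ingredients are known from other settings. Bhagwat, Pichowsky and
Tandy~\cite{BPT} added residue terms to the BS equation for propagators fitted by a
finite sum of poles. Ferreira et al.~\cite{Ferreira} write such terms for a vertex
integral, and note that their use is blocked by ignorance of the integrand at
complex momenta. Contour deformations are also used for hadronic decay
cuts~\cite{WH}. The pinch curves of complex masses go back to Refs.~\cite{LW,CLOP},
and energy contours for entire vertices to Ref.~\cite{PS}. That a conjugate pair
gives a real threshold in a one-loop correlator was shown in Ref.~\cite{Baulieu}.
To our knowledge, what is new here is the global control (i)--(iii) of the
self-consistent propagator, and with it the statements (iv)--(vi) about the full BS
operator, for which no fit is needed.

The paper is organized as follows. Section~\ref{s:bs} puts the BS equation in
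operator form. Statements (i)--(iii) are derived in Sec.~\ref{s:ds}, and (iv)--(vi)
in Sec.~\ref{s:kernel}. Section~\ref{s:sum} gives a summary. The Appendix collects
two integrals, a trace and the classical theorems which we use.

\section{Bethe-Salpeter equation}\label{s:bs}
\subsection{Ladder-rainbow approximation}

The interaction is
$g^2{\cal D}_{\mu\nu}(q)=4\pi^2D\omega^{-2}(q^2\delta_{\mu\nu}-q_\mu q_\nu)
e^{-q^2/\omega^2}$ with $D>0$. We use units with $\omega=1$ and put
\begin{equation}
W_{\mu\nu}(q)=(q^2\delta_{\mu\nu}-q_\mu q_\nu)e^{-q^2},\qquad c=\frac{D}{3\pi^2}.
\end{equation}
For a Dirac matrix $Y$ define the function
$V_k[Y](p)=-c\,W_{\mu\nu}(p-k)\gamma_\mu Y\gamma_\nu$. The Euclidean BS equation for
quark flavors 1 and 2 is $\Gamma=K^E(M)\Gamma$, where
\begin{equation}
K^E(M)\Gamma=\int_{\mathbb R^4}d^4k\;V_k\big[S_1(k_1)\Gamma(k)S_2(k_2)\big].
\label{KE}
\end{equation}
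Here $k_1=k+\eta_1P$, $k_2=k-\eta_2P$ and $P=({\mathbf 0},iM)$, with
$\eta_{1,2}\ge0$ and $\eta_1+\eta_2=1$. Throughout we write $k=(\bk,t)$ and
$\kappa=|\bk|$. The prescription of Ref.~\cite{DKK} is to keep (\ref{KE}), with
$\eta_1$ equal or close to $1/2$, also when poles lie in the domain.

\subsection{The space of vertex functions}

Since $W$ is entire, so are the vertex functions. Let $\cal B$ be the Banach space
of entire matrix functions on $\mathbb C^4$ with finite norm
$\|\Gamma\|=\sup_p e^{-2|\im p|^2}|\Gamma(p)|$. If $\im k$ stays bounded, then
\begin{equation}
|W(p-k)|\le C\exp\Big(\tfrac32|\im p|^2-\tfrac12|\re(p-k)|^2\Big).
\label{Wbound}
\end{equation}
Hence the integrand of (\ref{KE}) is an operator of finite rank on $\cal B$,
holomorphic in $k$ and $M$ away from the propagator poles. Moreover, a set
$U\subset\mathbb R^4$ contributes to (\ref{KE}) an operator of norm at most
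\begin{equation}
C\sup_{k\in U}|S_1(k_1)|\,|S_2(k_2)| .
\label{tail}
\end{equation}

\section{Dyson-Schwinger equation}\label{s:ds}
\subsection{Propagator functions}

The rainbow DS equation with bare mass $m\ge0$ is
\begin{equation}
S^{-1}(p)=i\gamma\cdot p+m+c\int d^4k\,W_{\mu\nu}(p-k)\gamma_\mu S(k)\gamma_\nu .
\label{dse}
\end{equation}
With $x=p^2$ we write $S^{-1}=i\gamma\cdot pA(x)+B(x)$ and
$S=-i\gamma\cdot p\,\sigma_v(x)+\sigma_s(x)$. Thus $\sigma_v=A/\Pi$ and
$\sigma_s=B/\Pi$, where $\Pi=xA^2+B^2$.

Our only assumption is that $A,B$ are a real continuous solution on $x\ge0$ with
$\inf_{x\ge0}\Pi>0$. This is the kind of solution computed in
Refs.~\cite{AWW,DKHK,Windisch}; see Ref.~\cite{Roberts} for existence results for
rainbow equations. Constants $C$ may depend on the solution.

Following Hilger and Krassnigg~\cite{HK}, we combine $A$ and $B$ into one function,
\begin{equation}
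F(p)=B(p^2)+ipA(p^2),\qquad \Pi(p^2)=F(p)F(-p),\qquad
\frac1{F(\pm p)}=\sigma_s\mp ip\,\sigma_v .
\label{Fdef}
\end{equation}
For $q=p-k$ the Dirac algebra gives
\[
W_{\mu\nu}(q)\gamma_\mu S(k)\gamma_\nu=e^{-q^2}\big[3q^2\sigma_s
+i(q^2\,\gamma\cdot k+2\,q\cdot k\;\gamma\cdot q)\sigma_v\big].
\]
Take the external momentum as $({\mathbf 0},p)$, put $u=p-t$, and integrate over
$\bk$ first. This gives
\begin{equation}
F(p)=m+ip+c\int_{-\infty}^{\infty}dt\,e^{-u^2}
\big[3s_1+itv_1-2iuv_1+3u^2(s_0+itv_0)\big],
\label{F}
\end{equation}
with the transverse moments
\begin{equation}
\big(s_n(t),v_n(t)\big)=\int d^3\bk\;\kappa^{2n}e^{-\kappa^2}
\big(\sigma_s,\sigma_v\big)(\kappa^2+t^2).
\end{equation}
By (\ref{F}), $F$ is entire in $p$. Hence $A$, $B$ and $\Pi$ are entire in $x$, and
$\sigma_{s,v}$ are meromorphic. By (\ref{Fdef}), the poles of the propagator are
exactly the zeros of $\Pi$. We count them with their multiplicity as zeros. They are
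real or come in conjugate pairs.

\subsection{Solution in the right half-plane}\label{right}

The BS equation samples parabolas $|\im\sqrt x|\le L$. We construct a pole-free
region which contains the far part of every such parabola. The method is to lift the
contour in (\ref{F}) in steps of fixed height.

Put $|\sigma|(z)=|\sigma_s(z^2)|+(1+|z|)|\sigma_v(z^2)|$, and let $C_0\ge1$ bound
$|\sigma|$ for real $z$. For $0<\epsilon\le1$, $R>0$ and $T\ge0$ define
\[
h_T(a)={\rm sgn}(a)\min\{(1-\epsilon)(|a|-R)_+,\,T\},\qquad
\Omega_T=\{z:\ |\im z|\le|h_T(\re z)|\}.
\]
If $z^2=t^2+\kappa^2$, then $|\re z|\ge|\re t|$ and $|\im z|\le|\im t|$. So
$t\in\Omega_T$ implies $z\in\Omega_T$. It also implies $|t|\le|z|$, because
$\re t^2\ge0$.

Suppose that $\Omega_T$ contains no pole and that $|\sigma|\le C_0$ there. Then
$s_n$, $v_n$ and $tv_n$ are bounded on $\Omega_T$ by a fixed multiple of $C_0$, and
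the contour in (\ref{F}) can be moved to either curve $t=a\pm ih_T(a)$. Let $p$ have
vertical distance $\delta$ from this curve, and put $\xi=|\re u|$. The curve has
slope at most $1-\epsilon$, so by convexity
\[
(\im u)^2\le\big(\delta+(1-\epsilon)\xi\big)^2\le\delta^2/\epsilon+(1-\epsilon)\xi^2 .
\]
Thus $\re u^2\ge\epsilon\xi^2-\delta^2/\epsilon$. Also $|u|^2\le3\xi^2+2\delta^2$.
Integration over $\xi$ yields
\begin{equation}
|F(p)-m-ip|\le C_1(1+\delta^2)\,\epsilon^{-3/2}e^{\delta^2/\epsilon},
\label{star}
\end{equation}
where $C_1$ depends only on $c$ and $C_0$.

Now choose $R=C_2\epsilon^{-3/2}$ with $C_2=6+2m+4eC_1$. A point $p$ of
$\Omega_{T+\sqrt\epsilon}\setminus\Omega_T$ has $|\re p|\ge R$, and both $p$ and $-p$
have $\delta\le\sqrt\epsilon$. So (\ref{star}) gives $|F(\pm p)|\ge|p|/2$, and
(\ref{Fdef}) gives
\begin{equation}
|\sigma_s(p^2)|\le2/|p|,\qquad|\sigma_v(p^2)|\le2/|p|^2 .
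\label{decay}
\end{equation}
In particular $|\sigma|(p)\le6/|p|\le C_0$. The supposition therefore passes from
$T$ to $T+\sqrt\epsilon$. It is true for $T=0$, hence for all $T$. The same estimate
gives (\ref{decay}) for real $|p|\ge R$.

Three consequences follow. First, for a point $z$ with $a=|\re z|\ge1$ choose
$\epsilon=a^{-2/5}$. For large $T$,
\begin{equation}
h_T(a)\ge a-(1+C_2)a^{3/5}.
\label{height}
\end{equation}
A pole at $x=z^2$ must have $|\im z|>h_T(a)$, and so
$\re x\le2(1+C_2)|x|^{4/5}$. For $a<1$ this inequality is trivial. By
(\ref{height}), the poles with $|\im z|=\re\mu\le L$ lie in a bounded set, so they
are finite in number. This proves (i).

Second, (\ref{decay}) with $\epsilon=1/2$ gives
\begin{equation}
|S(k)|\le C/|\re k|\qquad
\mbox{for real $\bk$, $|\im t|\le L$ and large $|\re k|$.}
\label{Sdecay}
\end{equation}

Third, (\ref{star}) bounds the growth of $F$. We use $\epsilon=1$ for arbitrary $p$.
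On the diagonals $p=a(\pm1\pm i)$ we use $\epsilon=a^{-2/5}$ and (\ref{height}).
The results are
\begin{equation}
|F(p)|\le C(1+|p|^2)e^{(\im p)^2},\qquad
\log|F(p)|\le C(1+|p|^{8/5})\quad\mbox{if }\re p^2=0 .
\label{growth}
\end{equation}

\subsection{Solution on the timelike axis}\label{left}

There is at least one pole. Otherwise $F$ would be an entire function of order at
most two without zeros, hence the exponential of a polynomial. This contradicts
$F(p)=ip+O(1)$ for real $p$. By (i), $\Delta=\min\re\mu$ is attained and positive.
We call the poles with $\re\mu=\Delta$ the lowest poles.

Integration by parts removes the powers of $u$ from (\ref{F}):
\begin{eqnarray}
F(p)&=&\int dt\,e^{-(p-t)^2}\phi(t),\label{gauss}\\
\phi(t)&=&\frac{m+it}{\sqrt\pi}+c\Big[3s_1+\tfrac32s_0+\tfrac34s_0''\Big]
+ic\Big[tv_1+v_1'+\tfrac32tv_0+\tfrac34(tv_0)''\Big].\nonumber
\end{eqnarray}
The integrands of the moments are singular only at $t=\pm iE$, where
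$E=\sqrt{\kappa^2+\mu^2}$ and $\re E>0$. Since $dE/d\kappa^2=1/(2E)$, the real part of
$E$ increases strictly with $\kappa$. Hence $\phi$ is holomorphic for
$|\im t|<\Delta$ and polynomially bounded in narrower strips. On the boundary of the
strip it is regular, except possibly at $t=\pm i\mu$ for the lowest poles.

We claim that $\phi$ is singular at each of these points. Put $y=t^2+\mu^2$ and
separate the principal parts of $\sigma_{s,v}$ at $x=-\mu^2$. By (\ref{A1}) and its
derivatives in $y$, each moment has near $t=\pm i\mu$ the form
\begin{equation}
e^{t^2}\sqrt y\;Q(t)+\mbox{holomorphic},
\label{form}
\end{equation}
with an even rational function $Q$. Differentiation and multiplication by $t$
preserve this form and reverse the parity of $Q$. So $\phi$ has the form
(\ref{form}) with $Q=Q_s+Q_v$, where $Q_s$ is even and comes from $\sigma_s$, while
$Q_v$ is odd and comes from $\sigma_v$.

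If $\sigma_s$ has a pole of order $n\ge1$, then $s_0''$ supplies the only term of
order $y^{-n-1/2}$ in the first bracket of $\phi$, so $Q_s\not\equiv0$. Likewise a
pole of $\sigma_v$ gives $Q_v\not\equiv0$ through $(tv_0)''$. An even and an odd
function cannot cancel. Thus $Q\not\equiv0$, and the claim follows.

Now consider the real function $f(\tau)=e^{-\tau^2}F(i\tau)$. By (\ref{gauss}),
\[
f(\tau)=\int dt\,e^{2i\tau t}e^{-t^2}\phi(t).
\]
A shift of the contour gives $f(\tau)=O(e^{-2L|\tau|})$ for every $L<\Delta$. Fourier
inversion then gives
\begin{equation}
\int_{-\infty}^{\infty}d\tau\,e^{2\nu\tau}f(\tau)=\pi e^{\nu^2}\phi(i\nu),
\qquad|\re\nu|<\Delta .
\end{equation}
The part with $\tau<0$ is holomorphic for $\re\nu>0$. Therefore the Laplace transform
$\int_0^\infty d\tau\,e^{2\nu\tau}f(\tau)$ converges for $\re\nu<\Delta$, and its
singular points on the line $\re\nu=\Delta$ are exactly the lowest pole masses. In
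particular, this line is its boundary of convergence.

If $f(\tau)$ has constant sign for large $\tau$, Landau's theorem (T1) makes
$\nu=\Delta$ a singular point, so a lowest pole is real. Otherwise $F(i\tau)$ changes
sign infinitely often, and each zero is a real pole at $x=-\tau^2$. This proves (ii).
In particular, the absence of real poles for heavy quarks in Ref.~\cite{Windisch} is
a property of the window searched.

The same argument applies to $f(-\tau)$. Neither Laplace transform is entire, so
neither $f(\tau)$ nor $f(-\tau)$ decays faster than every exponential. Hence
\begin{equation}
\limsup_{\tau\to\infty}\tau^{-2}\log|F(\pm i\tau)|=1 .
\label{type}
\end{equation}

\subsection{Number and location of singularities}

For $\re x\le0$ put $g_\pm(x)=F(\pm i\sqrt{-x})$, so that $\Pi=g_+g_-$. The function
$G(x)=\exp[2x-C'(1-x)^{4/5}]$ is bounded in this half-plane. By (\ref{growth}), for
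large $C'$ the products $Gg_\pm$ are of exponential type and are bounded on the
imaginary and the negative real axis. The Phragm\'en-Lindel\"of principle, applied in
each quadrant, shows that they are bounded throughout.

Thus $g_\pm$ are quotients of bounded holomorphic functions. By (T2) and
(\ref{type}),
\[
\limsup_{r\to\infty}r^{-1}\log|\Pi(-r)|=1+1=2 .
\]
On the positive axis $\Pi(r)\sim r$, so the corresponding limit is zero. By
(\ref{growth}), $\Pi$ is of exponential type and
$\log|\Pi(iy)|\le C(1+|y|^{4/5})$. The Cartwright-Levinson theorem (T3) therefore
applies. With $\omega$ restored, the number of poles in $|p^2|\le r$ is
\begin{equation}
N(r)=\frac{2r}{\pi\omega^2}+o(r).
\end{equation}
All but $o(r)$ of them lie within any fixed angle of the imaginary $p^2$ axis. This
proves (iii). The leading term depends on neither $D$ nor $m$.

\section{The Bethe-Salpeter kernel in the presence of poles}\label{s:kernel}
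\subsection{Continuation in the meson mass}\label{cont}

Put $\Delta_0=\min(\Delta_1,\Delta_2)$. For $|\re M|<\Delta_0$ the integrand of
(\ref{KE}) has no poles. By (\ref{tail}) and (\ref{Sdecay}), the region $|k|>r$
contributes $O(r^{-2})$ in norm. So $K^E(M)$ is compact and holomorphic in this
strip, which contains the Euclidean momenta $P^2\ge0$. The BS kernel $K(M)$ at other
masses is defined as its analytic continuation.

Let $j$ label the poles of $S_1$ and $l$ those of $S_2$. For now we take them to be
simple. Let $a_j,b_j$ be the residues of $\sigma_s,\sigma_v$ at $x=-\mu_j^2$, and put
\[
Z_j(k)=a_j-ib_j\gamma\cdot k,\qquad E_j=\sqrt{\kappa^2+\mu_j^2},
\]
and similarly for $l$. Note that $b_j\ne0$, because $A=\Pi=0$ would force $B=0$ and a
multiple zero of $\Pi$.

Two lines start at each threshold $\mu_j+\mu_l$: the pinch curve
${\cal L}_{jl}=\{E_j+E_l:\kappa\ge0\}$ and the horizontal cut
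${\cal C}_{jl}=\mu_j+\mu_l+[0,\infty)$. Along both the real part increases strictly.
Let $n_{jl}(M)$ be $+1$ if $M$ lies above ${\cal C}_{jl}$ and below ${\cal L}_{jl}$,
$-1$ in the opposite case, and $0$ otherwise. Let $\cal G$ be the half-plane
$\re M>-\Delta_0$ with all cuts removed. It is open by (i). It is connected, since
each point can be joined horizontally to the imaginary axis.

In the half-plane $\re w>\re(\mu_j+\mu_l)$ define the on-shell operator
\begin{equation}
\rho_{jl}(w)\Gamma=\frac{\pi\kappa_{jl}}{2w}\int d\Omega_{\mathbf n}\,
V_k\big[Z_j(k_1)\Gamma(k)Z_l(k_2)\big].
\label{rho}
\end{equation}
The momenta are taken at $M=w$ and
$k=\big(\kappa_{jl}{\mathbf n},\,i(E_j-\eta_1w)\big)$, where
\[
E_j=\frac{w^2+\mu_j^2-\mu_l^2}{2w},\qquad
\kappa_{jl}=\frac{\sqrt{[w^2-(\mu_j+\mu_l)^2][w^2-(\mu_j-\mu_l)^2]}}{2w}.
\]
The root has no zero in this half-plane, and we choose the branch with
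$\kappa_{jl}\sim w/2$ at infinity. These formulas invert $w=E_j+E_l$ on
${\cal L}_{jl}$. The operator $\rho_{jl}$ is compact and holomorphic in the
half-plane, and it vanishes at the threshold.

Our main result is the following. \emph{The kernel continues to a holomorphic family
of compact operators on $\cal G$. Off the pinch curves it is}
\begin{equation}
K(M)=K^E(M)+K^{\rm res}(M)+2\pi i\sum_{j,l}n_{jl}(M)\,\rho_{jl}(M),
\label{main}
\end{equation}
\emph{where}
\begin{eqnarray}
K^{\rm res}(M)\Gamma&=&\sum_j\int\limits_{\re E_j<\eta_1\re M}\!\!\!d^3\bk\;
\frac{\pi}{E_j}\,V_k\big[Z_j(k_1)\Gamma(k)S_2(k_2)\big]\Big|_{t=i(E_j-\eta_1M)}
\nonumber\\
&+&\sum_l\int\limits_{\re E_l<\eta_2\re M}\!\!\!d^3\bk\;
\frac{\pi}{E_l}\,V_k\big[S_1(k_1)\Gamma(k)Z_l(k_2)\big]\Big|_{t=-i(E_l-\eta_2M)} .
\label{res}
\end{eqnarray}
By (i), all sums are finite and the integrals in (\ref{res}) run over bounded balls.
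On the pinch curves $K$ is obtained by continuity.

For the proof, fix an arbitrary $\Lambda>\Delta_0$ and work in the strip
$-\Delta_0<\re M<\Lambda$. Choose $\kappa_0$ so large that
$\re E_j,\re E_l>\Lambda$ for all poles when $\kappa\ge\kappa_0$. The region
$\kappa\ge\kappa_0$ of (\ref{KE}) is then compact and holomorphic in the whole strip.
The rest is treated in three steps.

\emph{Step 1: the energy contour.} At fixed $\kappa$ the poles in $t$ form an upper
and a lower family,
\[
\big\{i(E_j-\eta_1M),\ i(E_l+\eta_2M)\big\},\qquad
\big\{-i(E_j+\eta_1M),\ -i(E_l-\eta_2M)\big\}.
\]
For $|\re M|<\Delta_0$ the real axis separates them. In our strip an upper and a lower
pole coincide only if $M=E_j+E_l$. At all other $M$ there is a separating contour
which agrees with the real axis outside a bounded set.

Let $J(\kappa,M)$ be the integral of the integrand of (\ref{KE}) over this contour and
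over the directions of $\bk$. It converges in norm by (\ref{Sdecay}) and does not
depend on the choice of the contour. One contour serves for all nearby $(\kappa,M)$.
So $J$ is jointly continuous and holomorphic in $M$.

The contour is equivalent to the real axis, plus anticlockwise circles around the
upper poles which lie below it, plus clockwise circles around the lower poles which
lie above it. The circles give the integrands of (\ref{res}). Off the pinch curves,
the poles on the real axis are simple and occur at finitely many $\kappa$. Near such
a value the $t$ integral of the norm of the integrand grows only logarithmically, so
the singularities of (\ref{KE}) are integrable. Hence
$\int\kappa^2d\kappa\,J=K^E+K^{\rm res}$ off the pinch curves.

\emph{Step 2: the pinch.} Near a point $(\kappa,M)$ with $M=w\equiv E_j+E_l$, move the
contour above the pole $t=i(E_j-\eta_1M)$ and add its residue. If several pairs pinch
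at once, they do so at different $t$ and are treated alike. The new contour is not
pinched. The residue term is the first integrand of (\ref{res}), in which
\[
k_2^2+\mu_l^2=(w-M)(E_l-E_j+M).
\]
So $J$ has a simple pole at $M=w$, with principal part
\[
\frac{\pi}{2E_jE_l}\,\frac1{w-M}\int d\Omega_{\mathbf n}\,
V_k\big[Z_j\Gamma Z_l\big]\Big|_{M=w}.
\]
Subtract these terms for all pairs with $\re(\mu_j+\mu_l)<\Lambda$. What remains is
jointly continuous and holomorphic in $M$, for $0\le\kappa\le\kappa_0$ and $M$ anywhere
in the strip. Since $\kappa^2d\kappa/(E_jE_l)=\kappa\,dw/w$, we obtain
\begin{equation}
K^E(M)+K^{\rm res}(M)=H(M)+\sum_{j,l}\;
\int\limits_{{\cal L}_{jl},\ \kappa\le\kappa_0}\frac{\rho_{jl}(w)\,dw}{w-M},
\label{disp}
\end{equation}
where $H$ is compact and holomorphic in the whole strip.

\emph{Step 3: straightening the curves.} Replace each path in (\ref{disp}) by one which
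follows ${\cal C}_{jl}$ and then runs vertically to the same end point. The vertical
piece lies outside the strip. The right side becomes holomorphic in the strip off the
cuts. By Cauchy's theorem it changes by $2\pi i\sum n_{jl}\rho_{jl}(M)$, which
vanishes for $|\re M|<\Delta_0$. It is therefore the continuation of $K^E$. Since
$\Lambda$ is arbitrary, (\ref{main}) is proved.

Equation (\ref{main}) needs no input beyond the Euclidean DS solution, because
(\ref{F}) gives the propagator, its poles and its residues everywhere. It involves
$\Gamma$ at real momenta and on finitely many balls and spheres. Evaluating
$\Gamma=K\Gamma$ at the same points gives a closed system of integral equations.

\subsection{Momentum partitioning and the spectrum}

Let $K'$ belong to another partitioning $\eta_1'$, and put
$({\cal T}\Gamma)(k)=\Gamma\big(k-(\eta_1-\eta_1')P\big)$. The corresponding shift of
$t$ leaves $k_1$, $k_2$ and $p-k$ unchanged. It maps a separating contour to a
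separating contour, whose ends can be returned to the real axis. The operators
(\ref{rho}) transform in the same way, and $n_{jl}$ does not involve $\eta_1$. Hence
$K'{\cal T}\Gamma={\cal T}K\Gamma$ for all $\Gamma$ with
$|\Gamma(p)|\le Ce^{3|\im p|^2/2}$. By (\ref{Wbound}) this includes every
eigenfunction with nonzero eigenvalue. So $K$ and $K'$ have the same nonzero
eigenvalues.

For large Euclidean $P$, one of $|k_1|,|k_2|$ is at least $|P|/2$. Then (\ref{tail})
gives $\|K\|=O(1/|P|)$, and $1-K$ is invertible. By (T4), the masses at which
$\Gamma=K(M)\Gamma$ has a nonzero solution form a discrete subset of $\cal G$.

These conclusions also hold for multiple poles. The principal part of
$\sigma=\sigma_{s,v}$ at such a pole $x_0$ is the mean of the simple poles
$(\zeta-x_0)\sigma(\zeta)/(x-\zeta)$ over a small circle of points $\zeta$ around
$x_0$. Make this replacement for the finitely many multiple poles with
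$\re\mu\le\Lambda$. As (\ref{KE}) is bilinear in $S_1$ and $S_2$, near $\re M=0$ it
becomes a mean of kernels whose relevant poles are simple. Steps 1--3 apply to these
kernels, continuously in $\zeta$, since they use only (\ref{Sdecay}) and the finiteness
of the number of poles in each parabola. The mean of the continuations is compact and
obeys the same identity with $\cal T$. As the circles shrink, the cuts tend to the
${\cal C}_{jl}$. This completes the proof of (iv).

\subsection{Comparison with integration at real momenta}

We return to simple poles and show that the new terms do not cancel among themselves.
Take the pseudoscalar test vertex
\begin{equation}
\Gamma_\chi(k)=\gamma_5\gamma_4\,({\boldsymbol\gamma}\cdot\bk)\,e^{-k^2}\chi(t,\kappa^2)
\label{test}
\end{equation}
with a polynomial $\chi$, and the functional
$\ell(\Phi)=\int d^4p\,\Tr[\gamma_5\Phi(p)]$.

Let $M\in\cal G$ lie off the pinch curves, with a pole $j$ inside the domain, that is
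$\re\mu_j<\eta_1\re M$. Choose
\[
\chi=h(\kappa^2)\prod_{j'\ne j}(k_1^2+\mu_{j'}^2)\prod_l(k_2^2+\mu_l^2),
\]
where $h$ is a polynomial and the products run over the poles with $\re\mu<\re M$.
This annihilates every term of $K-K^E$ except the $j$th ball. By (\ref{A2}),
$\ell\big((K-K^E)\Gamma_\chi\big)$ is a nonzero constant times
\[
\int\limits_{\re E_j<\eta_1\re M}d\kappa\;h(\kappa^2)\,
\frac{\kappa^4e^{-k^2}}{E_j}\,\sigma_{v,2}(k_2^2)\prod_l(k_2^2+\mu_l^2).
\]
Here $k_2^2=2ME_j-M^2-\mu_j^2$ varies with $\kappa$. So the factor multiplying $h$ is a
continuous function which does not vanish identically. By the Weierstrass
approximation theorem, some $h$ makes the integral nonzero. A pole of the second quark
is treated in the same way. This proves (v).

The integrability of the singularities, on which Ref.~\cite{DKK} relies, is thus not
enough to give the analytic continuation. A clear case is
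$\Delta_1/\eta_1<M<\Delta_1+\Delta_2$. Another partitioning then avoids all poles, and
the equation so obtained is equivalent to that with $K$, which differs from $K^E$.
The integration formulas of Ref.~\cite{DKK} remain useful for the first term of
(\ref{main}).

\subsection{Real thresholds, equal quark masses, normalization}

Let $M$ lie on a cut but not at a threshold. By Step 3 and the Plemelj formula,
\begin{equation}
K(M+i0)-K(M-i0)=2\pi i\sum_{j,l:\ M\in{\cal C}_{jl}}\rho_{jl}(M).
\label{jump}
\end{equation}
Select one pair in this sum by taking
$\chi=\prod_{j'\ne j}(k_1^2+\mu_{j'}^2)\prod_{l'\ne l}(k_2^2+\mu_{l'}^2)$. By
(\ref{A2}), $\ell(\rho_{jl}\Gamma_\chi)$ is a nonzero multiple of
$\kappa_{jl}^3b_jb_l$. The discontinuity therefore never vanishes, even in the
pseudoscalar channel alone.

By (ii), each flavor has a real pole, so each pair of flavors has a real cut. For equal
flavors, a lowest pole and its conjugate give the real threshold $\mu+\mu^*=2\Delta$.
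This proves (vi). For unequal flavors the lowest thresholds can be complex. The kernel
is then analytic along the real axis beyond $\Delta_1+\Delta_2$, up to the first real
threshold.

For equal flavors and $\eta_1=1/2$, Ref.~\cite{DKK} met a nonintegrable double pole and
attributed it to the partitioning. It is the pinch of Step 2 with $E_l=E_j^*$.
Changing $\eta_1$ makes $K^E$ finite, but it does not move the cut. The continuations
from above and below differ, so assigning a single kernel to real $M>2\Delta$ requires
an additional prescription. This also applies to a prescription with real eigenvalues
such as that of Ref.~\cite{BPT}. Likewise, an extrapolation of eigenvalues through
$2\Delta$ passes through a branch point of the kernel.

For $\omega=0.5$~GeV and $D=16$~GeV$^{-2}$, the lowest u, d pole tabulated in
Ref.~\cite{DKK} is $x_0=(-0.2585\pm0.1958\,i)$~GeV$^2$. It gives
\[
2\Delta=\sqrt{2(|x_0|-\re x_0)}\approx1.080\ {\rm GeV}.
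\]
The first excited $u\bar u$ state reported there, at about 1080~MeV, coincides with
this branch point to the quoted accuracy. The state near 1300~MeV lies on the cut.
We do not claim that these solutions are spurious, but they should be re-examined with
(\ref{main}).

Finally, a simple nonzero eigenvalue $\lambda(M)$ of $K(M)$ is holomorphic near any
point of $\cal G$. The derivative $d\lambda/dM$, which fixes the normalization in
Nakanishi's form~\cite{Nakanishi}, therefore exists also when poles are inside the
domain.

\section{Summary}\label{s:sum}

We have determined the global pole structure of the rainbow quark propagator for the
Gaussian interaction. The poles have the asymptotic density $2/(\pi\omega^2)$, at least
one is real, and finitely many matter at any meson mass. On this basis the BS kernel
has been continued to arbitrary mass. For simple poles it is the real-momentum integral
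plus finitely many explicit terms, Eq.~(\ref{main}). Its spectrum does not depend on the
momentum partitioning. Complex conjugate poles do not remove the real quark-antiquark
thresholds from the kernel.

The proofs use the fact that the interaction is entire. They do not cover the
logarithmic ultraviolet term, which is also omitted in Ref.~\cite{DKK}. We have not
determined how far the additional terms shift the meson masses; this requires a
numerical solution of the BS equation with the kernel (\ref{main}).

\appendix
\section{Useful relations}

For $y$ off the negative real axis,
$\int_0^\infty d\kappa\,e^{-\kappa^2}/(\kappa^2+y)
=\frac{\pi}{2\sqrt y}e^y\,{\rm erfc}\sqrt y$. Since $\sqrt y\,{\rm erf}\sqrt y$ is
entire, it follows that
\begin{equation}
\int d^3\bk\,\frac{\kappa^{2n}e^{-\kappa^2}}{\kappa^2+y}
=-2\pi^2(-y)^n\sqrt y\,e^y+\mbox{entire},\qquad n=0,1 .
\label{A1}
\end{equation}

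From $W_{\mu\mu}=3q^2e^{-q^2}$ and $\int d^4q\,q^2e^{-q^2}=2\pi^2$ one finds
$\ell(V_k[Y])=2D\,\Tr[\gamma_5Y]$ for every complex $k$. Moreover,
$(\gamma\cdot k_2)(\gamma\cdot k_1)
=k_1\cdot k_2+iM({\boldsymbol\gamma}\cdot\bk)\gamma_4$.
For the vertex (\ref{test}) this gives
\begin{equation}
\ell\Big(V_k\big[(a-ib\,\gamma\cdot k_1)\,\Gamma_\chi(k)\,
(a'-ib'\gamma\cdot k_2)\big]\Big)=8iDM\,bb'\,\kappa^2e^{-k^2}\chi .
\label{A2}
\end{equation}

The following classical theorems are used.

(T1) Landau~\cite{Widder}. If $f$ is real and has constant sign for large $\tau$, and
its Laplace transform has a finite abscissa of convergence, then the real point of the
boundary of convergence is a singular point of the transform.

(T2) Mean type~\cite{deBranges}. Let $g\not\equiv0$ be holomorphic in $\re x<0$ and a
quotient of two bounded holomorphic functions. Then
$\limsup_{r\to\infty}r^{-1}\log|g(-r)|$ is the constant of the exponential factor in
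the Nevanlinna factorization of $g$. In particular, it is additive under products.

(T3) Cartwright and Levinson~\cite{Levin}. Let $g\not\equiv0$ be entire of exponential
type, with $\int dy\,\log^+|g(iy)|/(1+y^2)<\infty$. Put
$d_\pm=\limsup_{r\to\infty}r^{-1}\log|g(\pm r)|$. Then $g$ has
$(d_++d_-)r/\pi+o(r)$ zeros in $|x|\le r$, and all but $o(r)$ of them lie within any
fixed angle of the imaginary axis.

(T4) Analytic Fredholm theorem~\cite{Steinberg}. Let $K(M)$ be a holomorphic family of
compact operators on a Banach space, defined on a connected open set. If $1-K(M)$ is
invertible at one point, it is invertible outside a discrete subset.

\end{document}
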